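# A short proof of Breiman's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breiman conjectured in 1965 that if the randomly weighted mean $\sum X_iY_i/\sum Y_i$ has a nondegenerate limit law for one integrable mark $X$, then the tail of $Y$ is regularly varying. Lenzi proved this in 2026 and classified all limits. We give a short proof of his full theorem. A Taylor estimate and Karamata's theorem show that all scaling limits of $\mathbb E(1-e^{-qY})$ solve one linear equation. A maximum principle then identifies the index. The same argument proves Lenzi's theorem on subordinators, at both zero and infinity.

## 1. Introduction

Let $Y,Y_1,Y_2,\dots$ be iid and nonnegative, with $\mathbb P(Y>0)>0$, and let $S_n=Y_1+\dots+Y_n$. For $i\le n$ put $W_{n,i}=Y_i/S_n$, or $W_{n,i}=1/n$ if $S_n=0$. Let $W_n^\downarrow$ be the decreasing rearrangement of these weights, padded with zeros. Given iid integrable marks $X,X_1,X_2,\dots$ with law $F$, independent of the weights, let $\mathcal B_n(F)$ be the law of
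$$T_n=\sum_{i=1}^nW_{n,i}X_i .$$
Write
$$\bar G(x)=\mathbb P(Y>x),\qquad A(x)=\mathbb E[Y;\,Y\le x],\qquad I(x)=\int_0^x\bar G(y)\,dy=A(x)+x\bar G(x).$$

Let $Q^{(0)}=(1,0,0,\dots)$. For $0<\beta<1$, let $Q^{(\beta)}$ have the Poisson–Dirichlet law $\mathrm{PD}(\beta,0)$. This is the law of $(\Gamma_i^{-1/\beta})_{i\ge1}$ divided by its sum, where $\Gamma_1<\Gamma_2<\cdots$ are the points of a unit Poisson process [10, Proposition 10]. For $\beta<1$, let $\mathcal B_\beta(F)$ be the law of $\sum_iQ_i^{(\beta)}X_i$, with independent marks. Let $\mathcal B_1(F)=\delta_{\mathbb EX}$.

We write $\mathcal P_1$ for the integrable laws on $\mathbb R$, with the 1-Wasserstein distance $d_1$. We write $\mathrm{RV}_\star(\alpha)$ for regular variation with index $\alpha$ at $\star\in\{0,\infty\}$.

**Theorem 1** (Lenzi [6, Theorem 1.1]). *Suppose that $\mathcal B_n(F_*)$ converges weakly for one non-Dirac $F_*\in\mathcal P_1$. Then exactly one of the following holds, for a unique $\beta\in[0,1]$.*

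1. *$\beta=0$ and $\bar G\in\mathrm{RV}_\infty(0)$. Then $W_n^\downarrow\to Q^{(0)}$ in probability in $\ell^1$.*
2. *$0<\beta<1$ and $\bar G\in\mathrm{RV}_\infty(-\beta)$. Then $W_n^\downarrow\Rightarrow Q^{(\beta)}$ in $\ell^1$.*
3. *$\beta=1$ and $\max_iW_{n,i}\to0$ in probability. Then $W_n^\downarrow\to0$ in probability in the product topology, but not in $\ell^1$.*

*The condition $\max_iW_{n,i}\to0$ in probability is equivalent to each of the following: $S_n/a_n\to1$ in probability for some $a_n>0$; $x\bar G(x)/A(x)\to0$; $x\bar G(x)/I(x)\to0$; $A\in\mathrm{RV}_\infty(0)$; $I\in\mathrm{RV}_\infty(0)$.*

*In all cases $d_1(\mathcal B_n(F),\mathcal B_\beta(F))\to0$ for every $F\in\mathcal P_1$, uniformly on compact subsets of $\mathcal P_1$.*

In case 3 the limit is constant, so Theorem 1 contains Breiman's conjecture.

### Previous results

Breiman [2] proved the direct limit theorem, and the converse when $T_n$ converges for every integrable mark. Mason and Zinn [8] proved the conjecture when $\mathbb E|X|^p<\infty$ for some $p>2$. Kevei and Mason [5] covered finite variance and the domains of attraction of stable laws with index in $(1,2)$. Pavlenkov [9] recently gave a separate proof for the case in which the limit has the law of $X$. He reduced the remaining case to a separation principle, which he proved under finite variance.

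To my knowledge, the only proof of the full conjecture is Lenzi's. It has three stages.

- Poissonization and a fractional integral formula bound the expected power sums of the weights at an exponent below one.
- Two Fourier–Mellin identities are continued analytically. Landau's singularity theorem and a boundary estimate then show that some expected power sum converges. There are three cases, according to the moment abscissa of $X$.
- A Weyl fractional integral and the Drasin–Shea theorem give regular variation.

Constant limits need a separate argument there, as do subordinators at each endpoint.

### What is new

The contribution of this paper is a simpler proof. Put
$$\Phi(q)=\mathbb E(1-e^{-qY}),\qquad \sigma(q)=\frac{q\Phi'(q)}{\Phi(q)}\in[0,1].$$
All the difficulty lies in the following statement.

**Theorem 2.** *Let $X$ be integrable and nonconstant. If $|T_n-\mathbb EX|$ converges in law, then $\sigma(q)$ converges as $q\to0$.*

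Section 2 proves this using Karamata's Tauberian theorem and standard compactness theorems. It needs no Fourier or Mellin transform, no fractional calculus, and neither Landau's theorem nor the Drasin–Shea theorem. All integrable marks are treated at once, and constant limits are included. The hypothesis is also slightly weaker than convergence of $T_n$.

Section 3 deduces Theorem 1 by classical arguments, and Section 4 treats subordinators. No result of [6] is used.

Several ideas have precedents. Expanding at a small argument and comparing subsequential limits is done with characteristic functions in [5, 6]. Laplace formulas for ratios, followed by Karamata's theorem, appear in [2, 4, 5, 8]. The role of the condition $\limsup\sigma<1$ comes from [6]. The last step adapts the classical proof of the Choquet–Deny lemma by translation to an extremum [3, §XI.2].

### Standard facts

The following hold at either endpoint $\star\in\{0,\infty\}$; see [1, §§1.5–1.7].

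**(K1)** *Karamata's Tauberian theorem.* Let $U$ be nondecreasing and right-continuous, with $U(0)=0$ and $\hat U(s)=\int e^{-sx}\,dU(x)<\infty$ for $s>0$. Let $\alpha\ge0$. Then $U(x)$ is in $\mathrm{RV}_\star(\alpha)$ if and only if $\hat U(1/x)$ is, and in that case $\hat U(1/x)\sim\Gamma(1+\alpha)U(x)$.

**(K2)** A positive, nondecreasing, concave $f$ is in $\mathrm{RV}_\star(\alpha)$ if and only if $xf'(x)/f(x)\to\alpha$, where $f'$ is the right derivative.

**(K3)** If $f\in\mathrm{RV}_\star(\alpha)$, $\alpha>-1$, is locally integrable on $[0,\infty)$, then $\int_0^xf\sim xf(x)/(1+\alpha)$.

## 2. Proof of Theorem 2

The weights sum to one, so we may assume $\mathbb EX=0$. For real $t\ge1$ put $n=\lfloor t\rfloor$, and write $W_i=W_{n,i}$ and $T_t=T_n$. The link between $T_t$ and $\Phi$ is the *profile*
$$k_t(r)=\mathbb E\sum_i\frac{W_i(1-W_i)}{1+rW_i}=1-(1+r)\,\mathbb E\sum_i\frac{W_i^2}{1+rW_i},\qquad r\ge0. \tag{1}$$
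Each $k_t$ is 1-Lipschitz with values in $[0,1]$. So every sequence $t_j\to\infty$ has a subsequence along which the profiles converge pointwise to a continuous function. We call such a function a *limit profile*.

Put
$$\beta_-=\liminf_{q\to0}\sigma(q),\qquad \beta_+=\limsup_{q\to0}\sigma(q).$$
We must show that $\beta_-=\beta_+$.

### Step 1. A Taylor estimate

**Lemma 3.** *Let $k,\tilde k$ be limit profiles, and put $f(r)=(k(r)-\tilde k(r))/(1+r)$. Then $\mathbb E[X^2f(u|X|)]\to0$ as $u\downarrow0$.*

*Proof.* The function $g(x)=x^2/(1+|x|)$ is even, convex, 1-Lipschitz and $C^2$, with $g''(x)=2(1+|x|)^{-3}$. Thus $|g''(x)-2|\le6|x|/(1+|x|)$. Since $s/(1+s)$ is increasing and subadditive on $[0,\infty)$,
$$|g(a+b)-g(a)-g(b)-2ab|=\Big|\int_0^a\!\!\int_0^b\big(g''(x+y)-2\big)\,dy\,dx\Big|\le6\big(|b|g(a)+|a|g(b)\big).$$

Condition on the weights, and take $a=u\sum_{l<i}W_lX_l$ and $b=uW_iX_i$. These are independent and centered, so $\mathbb E[ab]=0$. By convexity and $g(0)=0$,
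$$\mathbb E|a|\le u\mathbb E|X|,\quad \mathbb Eg(a)\le\mathbb Eg(uX),\quad \mathbb E|b|=W_i\,u\mathbb E|X|,\quad \mathbb Eg(b)\le W_i\,\mathbb Eg(uX).$$
Summing over $i$ and removing the conditioning gives
$$\Big|\mathbb Eg(uT_t)-\mathbb E\sum_ig(uW_iX_i)\Big|\le12\,u\,\mathbb E|X|\;\mathbb Eg(uX).$$
Divide by $u^2$ and use (1):
$$\left|\frac{\mathbb Eg(uT_t)}{u^2}-\mathbb E\Big[X^2\,\frac{1-k_t(u|X|)}{1+u|X|}\Big]\right|\le\varepsilon(u):=12\,\mathbb E|X|\;\mathbb E\frac{uX^2}{1+u|X|}. \tag{2}$$
Since $uX^2/(1+u|X|)\le|X|$, dominated convergence gives $\varepsilon(u)\to0$ as $u\downarrow0$.

The $T_t$ are uniformly integrable, because $\mathbb E(|T_t|-s)^+\le\mathbb E(|X|-s)^+$ by Jensen's inequality. So for fixed $u$, the hypothesis implies that $\mathbb Eg(uT_t)$ converges as $t\to\infty$. Pass to the limit in (2) along the sequences defining $k$ and $\tilde k$, and subtract. This gives $|\mathbb E[X^2f(u|X|)]|\le2\varepsilon(u)$. ∎

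### Step 2. The profile in terms of $\Phi$

This step does not involve the marks. For a smooth function $\psi$ on $(0,\infty)$ and $r\ge0$, put
$$D_r\psi(q)=\int_0^1q\,\psi'\big((1+\theta r)q\big)\,d\theta=
\begin{cases}\dfrac{\psi((1+r)q)-\psi(q)}{r},&r>0,\\[2mm] q\psi'(q),&r=0.\end{cases}$$
Concavity gives $0\le D_r\Phi/\Phi\le\sigma\le1$.

On $\{S_n>0\}$,
$$\sum_i\frac{W_i(1-W_i)}{1+rW_i}=\sum_{i\ne l}\frac{Y_iY_l}{S_n(S_n+rY_i)}=\sum_{i\ne l}Y_iY_l\int_0^1\!\!\int_0^\infty qe^{-q(S_n+\theta rY_i)}\,dq\,d\theta. \tag{3}$$
Take expectations, using $\mathbb E[Ye^{-qY}]=\Phi'(q)$ and $\mathbb P(S_n=0)\to0$:
$$k_t(r)=n(n-1)\int_0^\infty D_r\Phi\,(1-\Phi)^{n-2}\,\Phi'\,dq+o(1).$$
In the variable $x=t\Phi(q)$, this integrates the bounded function $D_r\Phi/\Phi$ against $n(n-1)t^{-2}x(1-x/t)_+^{n-2}$. That density tends to $xe^{-x}$ in $L^1(0,\infty)$, by Scheffé's lemma. Hence
$$k_t(r)=\int\frac{D_r\Phi}{\Phi}\,d\gamma_t+o(1),\qquad \gamma_t(dq)=t^2\,\Phi(q)e^{-t\Phi(q)}\,\Phi'(q)\,dq. \tag{4}$$
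The measure $\gamma_t$ has mass at most one, and the mass it gives to any neighborhood of $q=0$ tends to one.

Integrating $(\log\Phi)'=\sigma(q)/q$ gives $\limsup_{q\to0}\Phi((1+r)q)/\Phi(q)\le(1+r)^{\beta_+}$. Also $(1+r)^{\beta_+}-1\le r(1+r)^{\beta_+-1}$. So for each fixed $r$, the truncation
$$\rho(q,r)=\min\Big\{\frac{D_r\Phi(q)}{\Phi(q)},\ (1+r)^{\beta_+-1}\Big\}$$
differs from $D_r\Phi(q)/\Phi(q)$ by $o(1)$ as $q\to0$. Therefore
$$k_t(r)=\int\rho(q,r)\,\gamma_t(dq)+o(1). \tag{5}$$
In particular, every limit profile satisfies $k(r)\le(1+r)^{\beta_+-1}$.

**Scaling limits.** Given $q_j\to0$, put $\Phi_j(q)=\Phi(q_jq)/\Phi(q_j)$. These functions are holomorphic on $\operatorname{Re}z>0$. There $|\Phi_j(z)|\le2(2+|z|)$, because
$$|1-e^{-zy}|\le\min(2,|z|y)\le2(2+|z|)(1-e^{-y}).$$
By Montel's theorem, a subsequence converges locally uniformly, with all derivatives. We call its limit $\phi$ a *scaling limit*. On $(0,\infty)$ it is analytic, nondecreasing and concave, and
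$$\phi(1)=1,\qquad \phi(q)\ge\min(1,q),\qquad \beta_-\phi\le q\phi'\le\beta_+\phi. \tag{6}$$
Along the subsequence,
$$\rho(q_jq,r)\to\frac{D_r\phi(q)}{\phi(q)}\le(1+r)^{\beta_+-1}. \tag{7}$$
Since $\Phi_j'(1)=\sigma(q_j)$, each of $\beta_-$ and $\beta_+$ equals $\phi'(1)$ for some scaling limit.

### Step 3. All limit profiles have a common integral

**Lemma 4.** *There is a nonzero positive measure $\mu$ on $[0,\infty)$ such that:*

- *its support is an interval containing $0$, possibly $\{0\}$;*
- *$\int(1+r)^{\beta_+-1}\mu(dr)<\infty$;*
- *$\int k\,d\mu$ has the same value $C$ for all limit profiles $k$.*

*Proof.* **Suppose $\beta_+<1$.** The function $M(x)=\mathbb E[|X|\min(|X|,x)]$ is concave, nondecreasing, and positive for $x>0$. For $j\ge1$ define a measure $\pi_j$ on $[0,\infty)$ by
$$\pi_j[0,r]=\frac{M(jr)}{M(j)}\le\max(1,r).$$
By Helly's theorem, a subsequence converges vaguely on $[0,\infty)$ to a measure $\pi$. Its distribution function is concave and equals $1$ at $r=1$. So $\pi\neq0$, and its support is an interval containing $0$.

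Splitting into dyadic intervals gives, uniformly in $j$,
$$\int_{r>2^N}(1+r)^{\beta_+-2}\,\pi_j(dr)\le\sum_{m\ge N}2^{1-m(1-\beta_+)}\longrightarrow0\qquad(N\to\infty).$$
The same bound holds for $\pi$. The function $f$ of Lemma 3 is continuous, and $|f(r)|\le(1+r)^{\beta_+-2}$. Hence $\int f\,d\pi_j\to\int f\,d\pi$ along the subsequence.

On the other hand, by Fubini's theorem,
$$\int f\,d\pi_j=\frac1{M(j)}\,\mathbb E\Big[|X|\int_0^{|X|}f(x/j)\,dx\Big]=\frac1{M(j)}\int_0^1\mathbb E\big[X^2f(\theta|X|/j)\big]\,d\theta .$$
This tends to zero by Lemma 3, since $M(j)\ge M(1)>0$. So $\int f\,d\pi=0$ for every pair of limit profiles. Take $\mu(dr)=\pi(dr)/(1+r)$.

**Suppose $\beta_+=1$.** Take a scaling limit with $\phi'(1)=1$. It lies below its tangent at $1$, so (6) gives $\phi(q)=q$ on $(0,1]$, and then everywhere by analyticity. With $t_j=1/\Phi(q_j)$, formula (4) and Fatou's lemma give
$$\liminf_jk_{t_j}(r)=\liminf_j\int_0^\infty D_r\Phi_j\,e^{-\Phi_j}\,\Phi_j'\,dq\ge\int_0^\infty qe^{-q}\,dq=1 .$$
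So the constant $1$ is a limit profile. For any limit profile $k$, Lemma 3 and Fatou's lemma now give $\mathbb E[X^2(1-k(0))]=0$, that is, $k(0)=1$. Take $\mu=\delta_0$. ∎

### Step 4. All scaling limits solve one linear equation

Put $L\psi(q)=\int D_r\psi(q)\,\mu(dr)$. By (7), $L\phi$ is finite and continuous for every scaling limit $\phi$.

**Lemma 5.** *There is a constant $c$ such that $L\phi=c\phi$ for every scaling limit $\phi$.*

*Proof.* The function $h(q)=\int\rho(q,r)\,\mu(dr)$ is nonnegative, bounded and continuous. If $\Phi_j\to\phi$, then (7) and dominated convergence give
$$h(q_jq)\to L\phi(q)/\phi(q). \tag{8}$$
So it suffices to show that $h(q)$ converges as $q\to0$.

Along any sequence on which $k_t$ converges, (5), Lemma 4 and dominated convergence give $\int h\,d\gamma_t\to C$. Hence this holds as $t\to\infty$. Put
$$U(v)=\int_{\{\Phi\le v\}}h\,\Phi\,\Phi'\,dq .$$
Then $t^2\hat U(t)=\int h\,d\gamma_t\to C$, so $U(v)/v^2\to C/2$ as $v\to0$. This follows from (K1) if $C>0$, and from $U(v)\le e\,\hat U(1/v)$ if $C=0$.

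Now let $\Phi_j\to\phi$, and pass to the limit in
$$\frac{U(\Phi(q_jx))-U(\Phi(q_j))}{\Phi(q_j)^2}=\int_1^xh(q_jq)\,\Phi_j(q)\Phi_j'(q)\,dq .$$
By (8), we get
$$\frac C2\big(\phi(x)^2-1\big)=\int_1^xL\phi(q)\,\phi'(q)\,dq .$$
Differentiating at $x=1$ shows that $L\phi(1)=C$ or $\phi'(1)=0$. In the second case $\phi$ is constant on $[1,\infty)$, being concave and nondecreasing, so $L\phi(1)=0$.

Thus, by (8), the only possible limit points of $h$ at zero are $0$ and $C$. Since $h$ is bounded and continuous, its limit points form an interval. Therefore $h$ converges. ∎

### Step 5. The maximum principle

Let $\beta$ be either $\beta_-$ or $\beta_+$. Take a scaling limit with $\phi'(1)=\beta$, and put
$$w(q)=\beta\phi(q)-q\phi'(q).$$
Then $w(1)=0$, and by (6) the function $w$ does not change sign. In particular $w'(1)=0$.

The operator $q\,\frac d{dq}$ commutes with each $D_r$, so differentiating $L\phi=c\phi$ gives $Lw=cw$. Differentiation under the integral is allowed because $D_r(q\phi')=O((1+r)^{\beta_+-1})$, locally uniformly in $q$. For $r\le1$ this bound holds by smoothness. For $r\ge1$, (6) gives
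$$|D_r(q\phi')(q)|\le\frac{2\phi((1+r)q)}r\le4(1+r)^{\beta_+-1}\phi(q).$$

At $q=1$ the equation $Lw=cw$ reads
$$\int_{(0,\infty)}\frac{w(1+r)}r\,\mu(dr)=0 .$$
Since $w$ is continuous and has one sign, $w(1+r)=0$ for all $r$ in the support of $\mu$. That support is an interval containing $0$. Solving $q\phi'=\beta\phi$ with $\phi(1)=1$ therefore gives $\phi(1+r)=(1+r)^\beta$ on it. Hence
$$c=L\phi(1)=\int\frac{(1+r)^\beta-1}r\,\mu(dr),$$
where the integrand equals $\beta$ at $r=0$.

This holds for both $\beta=\beta_-$ and $\beta=\beta_+$, with the same $c$ and $\mu$. The integrand is strictly increasing in $\beta$ for every $r\ge0$, and $\mu\ne0$. So $\beta_-=\beta_+$, which proves Theorem 2. ∎

## 3. Proof of Theorem 1

Write $(C_\beta)$ for the statement that $\sigma(q)\to\beta$ as $q\to0$. By Theorem 2, the hypothesis of Theorem 1 gives $(C_\beta)$ for exactly one $\beta\in[0,1]$. We now show, for an arbitrary law of $Y$, that $(C_\beta)$ is equivalent to the corresponding alternative and implies the stated limits. These facts are classical, and we include short proofs.

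By (1) and (4) at $r=0$,
$$(C_\beta)\quad\Longrightarrow\quad\mathbb E\sum_iW_{n,i}^2\to1-\beta. \tag{9}$$

### 3.1. Tails

The functions $\Phi$ and $I$ are concave, and $\Phi(q)=q\hat I(q)$. So (K1) and (K2) give
$$(C_\beta)\iff\Phi\in\mathrm{RV}_0(\beta)\iff I\in\mathrm{RV}_\infty(1-\beta)\iff\frac{x\bar G(x)}{I(x)}\to1-\beta. \tag{10}$$
For $\beta<1$, the last two conditions imply $\bar G\in\mathrm{RV}_\infty(-\beta)$. The converse follows from (K3).

### 3.2. The conditions for $\beta=1$

Since $I=A+x\bar G$, (10) shows that $(C_1)$ is equivalent to $x\bar G(x)/A(x)\to0$, and that it implies $A\sim I\in\mathrm{RV}_\infty(0)$. Conversely, if $A\in\mathrm{RV}_\infty(0)$, then $\Phi'=\hat A\in\mathrm{RV}_0(0)$ by (K1), and (K3) gives $(C_1)$.

Next, $\mathbb Ee^{-qS_n/a_n}=(1-\Phi(q/a_n))^n$. So $S_n/a_n\to1$ in probability if and only if $n\Phi(q/a_n)\to q$ for all $q>0$. Under $(C_1)$ this holds when $n\Phi(1/a_n)=1$ for large $n$, because $\Phi\in\mathrm{RV}_0(1)$.

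If $S_n/a_n\to1$ in probability, then
$$\mathbb E\sum_{i\le n}(1-e^{-Y_i/a_n})^2=2n\Phi(1/a_n)-n\Phi(2/a_n)\to0 .$$
Hence $\max_{i\le n}Y_i/a_n\to0$ and $\max_iW_{n,i}\to0$ in probability.

Finally, suppose $\max_iW_{n,i}\to0$ in probability. Then $\mathbb E\sum_iW_{n,i}^2\to0$, so $T_n\to0$ in $L^2$ when the marks are symmetric random signs. Theorem 2 gives $(C_\beta)$ for some $\beta$, and (9) forces $\beta=1$. This proves all the equivalences.

### 3.3. Ranked weights

Under $(C_1)$ every coordinate of $W_n^\downarrow$ tends to zero in probability, while $\|W_n^\downarrow\|_1=1$.

Under $(C_0)$, (9) gives
$$\mathbb E\|W_n^\downarrow-Q^{(0)}\|_1=2\,\mathbb E\big(1-\max_iW_{n,i}\big)\le2\Big(1-\mathbb E\sum_iW_{n,i}^2\Big)\to0 .$$

For $0<\beta<1$ we use the coupling of LePage, Woodroofe and Zinn [7]. Let $H(u)=\inf\{x>0:\bar G(x)\le u\}$, which vanishes for $u\ge1$. The ranked sample, padded with zeros, has the law of $(H(\Gamma_i/\tau))_{i\ge1}$ with $\tau=\Gamma_{n+1}$.

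By inversion, $H\in\mathrm{RV}_0(-1/\beta)$ [1, Theorem 1.5.12]. Fix $p\in(1,1/\beta)$. Potter's bound [1, Theorem 1.5.6] and the monotonicity of $H$ give a constant $K$ such that, for large $\tau$,
$$H(\lambda/\tau)\le K\lambda^{-p}H(1/\tau),\qquad 1\le\lambda\le\tau. \tag{11}$$
Almost surely $\Gamma_i\sim i$. Dominated convergence therefore gives, almost surely as $\tau\to\infty$,
$$\Big(\frac{H(\Gamma_i/\tau)}{H(1/\tau)}\Big)_{i\ge1}\longrightarrow\big(\Gamma_i^{-1/\beta}\big)_{i\ge1}\quad\text{in }\ell^1. \tag{12}$$
Dividing by the sums gives $W_n^\downarrow\to Q^{(\beta)}$ in $\ell^1$ in this coupling. By bounded convergence, $\mathbb E\|W_n^\downarrow-Q^{(\beta)}\|_1\to0$.

### 3.4. All marks

Ranking the weights does not change the law of $T_n$. For $\beta<1$, use the same marks for $W_n^\downarrow$ and $Q^{(\beta)}$ in the coupling above. This gives
$$d_1(\mathcal B_n(F),\mathcal B_\beta(F))\le\mathbb E|X|\;\mathbb E\|W_n^\downarrow-Q^{(\beta)}\|_1\to0 .$$
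For $\beta=1$ and bounded marks, (9) gives
$$\mathbb E(T_n-\mathbb EX)^2=\operatorname{Var}(X)\,\mathbb E\sum_iW_{n,i}^2\to0 .$$

Coupling the marks shows that all the maps $\mathcal B_n$ and $\mathcal B_\beta$ are 1-Lipschitz on $(\mathcal P_1,d_1)$. We have shown that $\mathcal B_n\to\mathcal B_\beta$ on the dense set of laws with bounded support. So the convergence holds on all of $\mathcal P_1$, and uniformly on compact sets. ∎

## 4. Subordinators

Let $V$ be a nonzero, unkilled, driftless subordinator with Lévy measure $\nu$. Fix $\star\in\{0,\infty\}$, and assume that $\nu$ is infinite if $\star=0$. Then $\mathbb P(V_t=0)\to0$ as $t\to\star$, so conventions on that event do not matter.

Let $W(t)$ be the sequence of ranked jumps of $V$ on $(0,t]$, divided by $V_t$, with $W(t)=Q^{(0)}$ if $V_t=0$. Put $R_t=\sum_iW_i(t)X_i$, where the marks are iid, independent of $V$, and have a non-Dirac law $F\in\mathcal P_1$. In this section
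$$\bar\nu(x)=\nu((x,\infty)),\qquad A(x)=\int_{(0,x]}y\,\nu(dy),\qquad I(x)=\int_0^x\bar\nu(y)\,dy .$$

**Theorem 6** (Lenzi [6, Theorem 1.2]). *$R_t$ converges in law as $t\to\star$ if and only if one of the following mutually exclusive alternatives holds.*

1. *$\bar\nu\in\mathrm{RV}_\star(-\beta)$ for some $\beta\in[0,1)$. Then $W(t)\Rightarrow Q^{(\beta)}$ in $\ell^1$, and the limit law of $R_t$ is $\mathcal B_\beta(F)$.*
2. *$x\bar\nu(x)/A(x)\to0$ as $x\to\star$. Then $R_t\to\mathbb EX$ in probability, and $W(t)\to0$ in probability in the product topology, but not in $\ell^1$.*

*The second alternative is equivalent to each of the following: $I\in\mathrm{RV}_\star(0)$; $W_1(t)\to0$ in probability; $\mathbb E\sum_iW_i(t)^p\to0$ for some, or every, $p>1$.*

*Proof.* Let $\Phi(q)=\int(1-e^{-qy})\,\nu(dy)$, and define $\sigma$ and $k_t$ as before. The proof of Lemma 3 applies to countably many weights, because $g$ is Lipschitz and the partial sums converge in $L^1$.

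Identity (3) holds with the jumps $J_i$ in place of the $Y_i$, and $V_t$ in place of $S_n$. The Mecke formula for pairs of Poisson points gives
$$\mathbb E\sum_{i\ne l}J_iJ_l\,e^{-q(V_t+\theta rJ_i)}=t^2\,\Phi'\big((1+\theta r)q\big)\,\Phi'(q)\,e^{-t\Phi(q)} .$$
So (4) holds with no error term.

If $\star=\infty$, the rest of Section 2 is unchanged. If $\star=0$, then $\Phi(\infty)=\infty$, so $\gamma_t$ is a probability measure that concentrates at $q=\infty$ as $t\to0$. Section 2 then applies with $t\to0$, $q\to\infty$ and $v\to\infty$.

In both cases, convergence of $R_t$ implies $(C_\beta)$ for some $\beta$, where $(C_\beta)$ now means $\sigma(1/x)\to\beta$ as $x\to\star$. Moreover, (9) and Section 3.1 hold at the corresponding endpoints, with $\bar\nu$ in place of $\bar G$. So the two alternatives are exactly $(C_\beta)$ with $\beta<1$, and $(C_1)$. The latter is equivalent to $I\in\mathrm{RV}_\star(0)$.

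By (9) and the last paragraph of Section 3.2, $(C_1)$ is also equivalent to $W_1(t)\to0$ in probability. The power-sum conditions follow from
$$W_1(t)^p\le\sum_iW_i(t)^p\le W_1(t)^{p-1}.$$

The limits follow as in Sections 3.3 and 3.4, once we check (12) for $0<\beta<1$. The ranked jumps have the law of $(H(\Gamma_i/t))_{i\ge1}$, where $H$ is now the inverse of $\bar\nu$, so we take $\tau=t$.

- If $\star=0$, then $H\in\mathrm{RV}_\infty(-1/\beta)$. Potter's bound gives (11) for small $t$ and all $\lambda\ge1$, so (12) holds almost surely.
- If $\star=\infty$, then (11) controls the terms with $\Gamma_i\le t$. The remaining terms have expected sum $t\int_1^\infty H(u)\,du\,/\,H(1/t)$. The integral is finite because $\int(1\wedge y)\,\nu(dy)<\infty$. Also $t/H(1/t)\to0$, because $1/\beta>1$. So (12) holds in probability, which suffices. ∎
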